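\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\TC}{\textnormal{TC}}
\newcommand{\TP}{\textnormal{TP}}
\newcommand{\HC}{\textnormal{HC}}
\newcommand{\Kinf}{K^{\textnormal{inf}}}
\newcommand{\on}{\textnormal{ on }}
\newcommand{\tors}{\textnormal{tors}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\holim}{holim}

\title{On the algebraic $K$-theory of weighted homogeneous singularities over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
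We show that the relative algebraic $K$-groups of a weighted homogeneous isolated hypersurface singularity over $\bZ$, or over any ring of $S$-integers, are alternately free and finite in high degrees. We give a formula for the orders of the finite groups in terms of the spectrum of the singularity, the critical scheme of its Milnor fiber, and a bounded regulator. For curves and rational double points over $\bZ$ the regulator is $1$ outside of a few low degrees, and we list the resulting orders in several cases.
\end{abstract}

\section{Introduction}

There are few singular rings over the integers whose $K$-groups are understood in all degrees. Angeltveit, Gerhardt, and Hesselholt \cite{AGH} proved that $K_{2i+1}(\bZ[x]/(x^m),(x))$ is free of rank $m-1$ and that $K_{2i}(\bZ[x]/(x^m),(x))$ has order $(mi)!(i!)^{m-2}$. For the coordinate axes $\bZ[x,y]/(xy)$, building on \cite{DK, GRW, He}, Angeltveit and Gerhardt \cite{AG} proved that the relative group in degree $2i>0$ is free of rank $1$ and that the one in degree $2i+1$ has order $(i!)^2$. Later Hesselholt and Nikolaus \cite{HN} described the $K$-theory of the cusps $x^a=y^b$, and Riggenbach \cite{Ri} treated truncated polynomial algebras over rings of integers.

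Each of these rings is a pointed monoid algebra, and the calculations depend on that fact. We show that the pattern they found holds for every weighted homogeneous isolated hypersurface singularity, in every dimension, and that the factorials are values of the Gamma function along the spectrum of the singularity.

Let $F$ be a number field and let $k=\mathcal{O}_F[1/N]$ for some $N\geq 1$. For $0\neq a\in k$ put $\|a\|=|k/ak|$, and extend this multiplicatively to $F^\times$. Let $\mathfrak{d}\subset k$ be the different and put $\delta=|k/\mathfrak{d}|$. In the main case $k=\bZ$ we have $\|a\|=|a|$ and $\delta=1$.

Let $S=k[x_0,\dots,x_d]$, where $x_l$ has positive integer weight $w_l$, and let $I=(x_0,\dots,x_d)$. Let $f\in I^2$ be homogeneous of weight $D$, and put $A=S/(f)$. We assume that the singularity is isolated in every fiber:
\begin{itemize}
\item[$(*)$] Over the algebraic closure of each residue field of $k$, the only common zero of $f,\partial_0f,\dots,\partial_df$ is the origin.
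\end{itemize}
Any $f$ with an isolated singularity over $F$ satisfies $(*)$ for suitable $N$. We do not assume that $D$ or the $w_l$ are invertible. For example, $x_0^{a_0}+\dots+x_d^{a_d}$ satisfies $(*)$ over $\bZ$ if the exponents are pairwise coprime.

Give $dx_l$ weight $w_l$, and consider the graded module
\[ \Omega_f=\Omega^{d+1}_{S/k}/df\wedge\Omega^d_{S/k}. \]
Let $\mu_n$ be the rank over $k$ of its part of weight $n$, and let $t_n$ be the order of the torsion subgroup of that part. The \emph{spectrum} of $f$ \cite{St} is the finite multiset which contains $n/D$ with multiplicity $\mu_n$. Below, $\alpha$ always runs over this multiset. The spectrum lies in $(0,d+1)$, and it is given by
\[ \sum_\alpha z^{D\alpha}=\prod_l \frac{z^{w_l}-z^D}{1-z^{w_l}}. \]
We write $c=\alpha_{\max}-\alpha_{\min}$ for its width. We also put
\[ \Delta_j=\prod_{jD\leq n<(j+1)D}t_n. \]
We will see that for $j>d$ this equals $\Delta=|S/(f-1,\partial_0f,\dots,\partial_df)|$, which measures the bad reduction of the Milnor fiber $f=1$. Finally, for a prime $p$ let $e_p=p$ if $p$ is unramified in $F$, and let $e_p=1$ otherwise.

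\begin{theorem}\label{thm:main}
The groups $K_q(A,I)$ are finitely generated $\bZ[1/N]$-modules. For any integer $i$:
\begin{enumerate}
\item The group $K_{2i+1-d}(A,I)$ has rank $[F:\bQ]\cdot\#\{\alpha<i+1\}$, and it is free if $i\geq 2d-1$. If $F=\bQ$, then for all $i$ it has no $p$-torsion for primes $p\geq d$.
\item The group $K_{2i-d}(A,I)$ is finite, and
\[
\frac{|K_{2i-d}(A,I)|\cdot R_i}{|K_{2i-1-d}(A,I)_{\tors}|}
=\prod_{j=1}^{i}\Big(\Delta_j\prod_{\alpha<j}\delta\,\big\|(j-\alpha)(j-\lfloor\alpha\rfloor)\big\|\Big).
\]
Here $R_i$ is a positive integer, the index of a regulator map to cyclic homology, defined in Equation \ref{eq:reg}.
\item The integers $R_i$ are bounded. A prime $p$ does not divide $R_i$ if $e_p>c$ and $(p-1)(i+1-\alpha_{\max})>c$.
\end{enumerate}
\end{theorem}

Suppose that $k=\bZ$ and $c<2$. The second condition holds for all plane curves and all rational double points. Then $R_i=1$ as soon as $i+1>\alpha_{\max}+c$, and there is a constant $C$ such that for large $i$
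\[ |K_{2i-d}(A,I)|=C\,\Delta^i\prod_\alpha\Gamma(i+1-\alpha)\,\Gamma(i+1-\lfloor\alpha\rfloor). \]
For $f=xy$ the spectrum is $\{1\}$ and $\Delta=1$, which accounts for the square of a factorial in \cite{AG}. For the $E_8$ singularity $\bZ[x,y,z]/(x^2+y^3+z^5)$ and $n\geq 1$ we find that $K_{2n+1}(A,I)\cong\bZ^8$ and
\[ |K_{2n}(A,I)|=720\,(n!)^7\,\frac{(30n)!\,(5n)!\,(3n)!\,(2n)!}{(15n)!\,(10n)!\,(6n)!}. \]
We do not determine $R_i$ at the primes left out in part 3, and we do not determine the group structure of the finite groups.

The ranks of the $K$-groups see only the integer parts of the spectral numbers. The torsion sees the rest.

\begin{corollary}\label{cor:spec}
For fixed $k$ and $d$, the orders of the groups $K_{2i-d}(A,I)$ determine the spectrum of $f$.
\end{corollary}

Like the earlier calculations, the proof uses the cyclotomic trace. For a general $f$ there is no cyclic bar construction to analyze. In its place we show in Section \ref{s:local} that $K(A,I)$ is the topological cyclic homology of the positive weight part of topological Hochschild homology with supports at the origin. This holds for any finitely generated positively graded $k$-algebra which is regular away from its vertex, and it needs no resolution of singularities. It is an integral counterpart of the description of the $K$-theory of cones in characteristic zero by Corti\~nas, Haesemeyer, Walker, and Weibel \cite{CHWW}.

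In Section \ref{s:dR} we compute derived de\,Rham cohomology with supports. Rationally this is classical, see \cite{BACH}. Integrally it produces the factors $\Delta_j$ and $j-\alpha$. In Section \ref{s:syn} we pass to topological cyclic homology using the motivic filtration of Bhatt, Morrow, and Scholze \cite{BMS}, and finish the proof. Section \ref{s:low} contains explicit calculations in dimension at most $2$.

Several of the techniques come from earlier work. Playing the Frobenius against the canonical map, one weight at a time, follows Speirs \cite{Sp}, Mathew \cite{Ma}, and Sulyma \cite{Su}. Orders of $K$-groups are computed as Euler characteristics in \cite{AGH, AKN}. That the passage from $\bZ$ to the sphere spectrum multiplies Euler characteristics by factorials, here the factors $j-\lfloor\alpha\rfloor$, was shown by Morin \cite{Mo} for regular proper schemes.

\section{From $K$-theory to local cohomology}\label{s:local}

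In this section $A$ may be any commutative graded $k$-algebra with $A_0=k$ which is generated by elements $x_0,\dots,x_d$ of positive weight, such that the complement $U$ of $V(I)$ in $\operatorname{Spec}A$ is regular. Here $I=A_{>0}$. For a nonempty subset $J\subset\{0,\dots,d\}$ let $A_J$ be obtained from $A$ by inverting the $x_l$ with $l\in J$. For a functor $E$ we write $E(A\on I)$ for the fiber of $E(A)\to\holim_J E(A_J)$.

We write $T(B)$ for the topological Hochschild homology of a ring $B$, and we use cyclotomic spectra and integral $\TC$ as in \cite{NS}. If $B$ is $\bZ$-graded, then $T(B)$ is the sum of $S^1$-spectra $T(B)_w$, and the cyclotomic Frobenius takes $T(B)_w$ to $(T(B)_{pw})^{tC_p}$; see \cite[Appendix A]{AMMN}. Hence
\[ M=\bigvee_{w>0}M_w,\qquad M_w=T(A\on I)_w, \]
is a cyclotomic spectrum, filtered by the cyclotomic spectra $M_{\geq w}$.

\begin{proposition}\label{prop:local}
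There is an equivalence $K(A,I)\simeq\TC(M)$.
\end{proposition}

\begin{proof}
Let $\Kinf$ be the fiber of the cyclotomic trace. By \cite{DGM} and \cite{LT}, it is invariant under nilpotent extensions, it satisfies excision, and it takes abstract blow-up squares to cartesian squares. In particular the relative term for an ideal depends only on the ideal as a non-unital ring, and we denote it accordingly.

Let $Y=\operatorname{Proj}\bigoplus_{n\geq 0}A_{\geq n}$ be the weighted blow-up of the origin. It is proper over $A$ and an isomorphism over $U$. It is glued from the spectra of the rings $(A_J)_{\geq 0}$, and the preimage of $V(I)$ is defined as a set by the ideals $(A_J)_{>0}$. Therefore
\begin{equation}\label{eq:blowup}
\Kinf(I)\simeq\holim_J\Kinf((A_J)_{>0}).
\end{equation}

The scheme $Y$ need not be regular, so we replace its coordinate rings by rings of matrices. Let $m$ be a common multiple of the weights of the $x_l$. Fix $J$, put $B=A_J$, and choose a unit $g\in B$ of weight $m$. Grade $\operatorname{Mat}_m(B)$ by giving $b\,e_{rs}$ the weight $|b|+s-r$, for $0\leq r,s<m$, and let $G=G_J$ be its part of non-negative weight. The element
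\[ u=e_{01}+e_{12}+\dots+e_{m-2,m-1}+g\,e_{m-1,0} \]
is a unit of weight $1$. Hence $G$ is a twisted polynomial ring in $u$ over $G_0$, and $\operatorname{Mat}_m(B)$ is the corresponding twisted Laurent ring. The corner inclusion $b\mapsto b\,e_{00}$ is a non-unital graded homomorphism $B_{\geq 0}\to G$, natural in $J$. We need three facts about $G$.

First, $K(G,G_{>0})$ is trivial. Indeed, $G_0$-modules are equivalent to graded $B$-modules and $B$ is regular, so $G_0$ is a regular noetherian ring. Quillen's theorem \cite[\S 6, Theorem 7]{Qu} shows that $G$ is regular and that $K(G_0)\simeq K(G)$.

Second, $\Kinf(B_{>0})\to\Kinf(G_{>0})$ is an equivalence. In each of the inclusions
\[ B_{\geq 2m}\subset B_{>0},\qquad \operatorname{Mat}_m(B_{\geq 2m})\subset G_{\geq m}\subset G_{>0}, \]
the smaller ring is an ideal in the larger one with nilpotent quotient. So the claim follows from Morita invariance applied to $B_{\geq 2m}$.

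Third, $T(G)_w\to T(\operatorname{Mat}_m(B))_w\simeq T(B)_w$ is an equivalence for $w>0$. The bimodule resolution
\[ 0\to G\otimes_{G_0}G_1\otimes_{G_0}G\to G\otimes_{G_0}G\to G\to 0 \]
exhibits $T(G)_w$ as the cofiber of a map $T(G_0;G_1\otimes_{G_0}G_{w-1})\to T(G_0;G_w)$. The Laurent ring has a resolution of the same form, and for $w>0$ it gives the same map. Thus $T(G,G_{>0})\simeq T(B)_{>0}$ as cyclotomic spectra.

Now consider the maps of pairs $(A,I)\to(G_J,(G_J)_{>0})$, and take the limit over $J$. By Equation \ref{eq:blowup} and the second fact, we get an equivalence on $\Kinf$. So the induced maps on $K$ and on $\TC$ have the same fiber. These fibers are $K(A,I)$, by the first fact, and $\TC(M)$, by the third.
\end{proof}

\begin{proposition}\label{prop:layers}
The groups $\pi_qM_w$ are finitely generated over $k$, and the connectivity of $M_w$ tends to infinity with $w$. The spectra $\TC(M_{\geq w})$ form a complete filtration of $K(A,I)$ with layers $\Sigma(M_w)_{hS^1}$. In particular, each $K_q(A,I)$ is a finitely generated $\bZ[1/N]$-module.
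\end{proposition}

\begin{proof}
Each $\pi_qT(A)$ is a finitely generated graded $A$-module. The group $\pi_qM_w$ is filtered by subquotients of the local cohomology groups $H^s_I(\pi_{q+s}T(A))_w$ with $0\leq s\leq d+1$. By Serre's theorems these are finitely generated over $k$ and vanish for large $w$. This proves the first statement. It follows that homotopy orbits, homotopy fixed points, and hence $\TC$, commute with the limit $M=\holim_w M/M_{\geq w}$.

The Frobenius maps of $M_{\geq w}/M_{\geq w+1}=M_w$ are zero. So $\TC(M_w)$ is the fiber of the canonical map from $M_w^{hS^1}$ to the profinite completion of $M_w^{tS^1}$. For a graded ring $B$, the map $B\to B[z^{\pm 1}]$ given by $b\mapsto bz^{|b|}$ has the retraction $z\mapsto 1$. This exhibits $M_w$ as a retract of $M_w\wedge(S^1/C_w)_+$, so that
\begin{equation}\label{eq:retract}
M_w^{tS^1}\text{ is a retract of }\Sigma M_w^{tC_w}.
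\end{equation}
As $M_w$ is bounded below, the latter spectrum is profinitely complete. Hence $\TC(M_w)\simeq\Sigma(M_w)_{hS^1}$.
\end{proof}

Projecting to the layer and passing to cyclic homology over $k$ gives, for each weight, a regulator map. For the hypersurface $A$ of the Introduction we define
\begin{equation}\label{eq:reg}
R_i=\prod_{w>0}\big|\coker\big(\TC_{2i+1-d}(M_{\geq w})\to\HC_{2i-d}(A\on I)_w\big)\big|.
\end{equation}
Almost all factors are $1$. We will see that all of them are finite.

\section{Calculation of de\,Rham cohomology groups}\label{s:dR}

We return to $A=S/(f)$. By $(*)$ the scheme $U$ is smooth over $k$, so Section \ref{s:local} applies. For $w>0$ and $j\geq 0$ we put
\[ \Lambda^j_w=R\Gamma_I(L\Omega^j_{A/k})_w[d-j],\qquad
\Lambda^{<r}_w=R\Gamma_I(L\Omega_{A/k}/\mathrm{Fil}^r)_w[d]. \]
Here $L\Omega_{A/k}$ is the derived de\,Rham complex with its Hodge filtration, so $\Lambda^{<r}_w$ is filtered with layers $\Lambda^j_w$ for $0\leq j<r$. Let $\Omega_{f,n}$ be the weight $n$ part of $\Omega_f$, and let $\cK_n$ be the cone of $f\colon\Omega_{f,n-D}\to\Omega_{f,n}$.

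\begin{lemma}\label{lem:koszul}
Let $w>0$ and $j\geq 0$. \\
(i) The complex $\Lambda^j_w$ is the derived $k$-linear dual of $\cK_{(j+1)D-w}$. It is perfect of Tor-amplitude $[0,1]$, and $\Lambda^0_w$ is a projective module in degree $0$. \\
(ii) The ranks of $H^0(\Lambda^j_w)$ and $H^1(\Lambda^j_w)$ are $\mu_{(j+1)D-w}$ and $\mu_{jD-w}$. \\
(iii) We have $\Lambda^j_w=0$ unless $(j-d-1)D<w\leq(j+1-\alpha_{\min})D$.
\end{lemma}

\begin{proof}
Write $\Omega^a=\Omega^a_{S/k}$. Modulo $\mathrm{Fil}^r$, the derived de\,Rham complex is the de\,Rham complex of the divided power envelope of $(f)$ in $S$ \cite[VIII.2.2.2]{Il}. So $L\Omega^j_{A/k}[-j]$ is the complex
\begin{equation}\label{eq:model}
A\,f^{[j]}\to(\Omega^1\otimes_SA)\,f^{[j-1]}\to\dots\to\Omega^j\otimes_SA
\end{equation}
in degrees $0,\dots,j$, with differential given by $df\wedge-$. Its terms have local cohomology only in degree $d$. By graded local duality, $H^d_I(\Omega^a\otimes_SA)_m$ is dual to the projective $k$-module $(\Omega^{d+1-a}\otimes_SA)_{D-m}$. Hence $\Lambda^j_w$ is dual to the chain complex with terms
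\[ (\Omega^{d+1-a}\otimes_SA)_{n-aD},\qquad 0\leq a\leq j,\quad n=(j+1)D-w. \]
Since $w>0$, we have $n-aD<0$ for $a>j$. So we may drop the restriction $a\leq j$, and this chain complex is a graded piece of the full Koszul complex of $\partial_0f,\dots,\partial_df$ on $A$.

Each fiber of $A$ over $k$ is Cohen--Macaulay of dimension $d$, and by $(*)$ the $d+1$ partial derivatives generate an ideal of grade $d$ in it. So on each fiber the Koszul homology lies in degrees $0$ and $1$. This gives the bound on the Tor-amplitude.

The common zeros of the partial derivatives in $\operatorname{Spec}S$ form a cone in each fiber, and this cone meets $f=0$ only at the origin. So it has dimension at most $1$. By Euler's formula $Df=\sum w_lx_l\partial_lf$, it is the origin alone if $D$ is invertible in the fiber. Thus the partial derivatives generate an ideal of height $d+1$, and their Koszul complex on $S$ resolves $\Omega_f$. Their Koszul complex on $A$ is therefore the cone of $f$ on $\Omega_f$. This proves (i). Euler's formula also shows that $Df$ annihilates $\Omega_f$, which gives (ii).

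The upper bound in (iii) holds because $\Omega_f$ starts in weight $\sum w_l=D\alpha_{\min}$. For the lower bound we may assume that $j>d$. Then $L\Omega^j_{A/k}$ vanishes on $U$, so applying $R\Gamma_I$ does not change it. All terms of the complex \ref{eq:model} lie in weights greater than $(j-d-1)D$.
\end{proof}

By (i) and (iii), $\cK_n$ is acyclic for $n\geq(d+2)D$. So $f\colon\Omega_{f,n}\to\Omega_{f,n+D}$ is an isomorphism of finite groups for $n\geq(d+1)D$. It follows that $\Delta_j=|\Omega_f/(f-1)|=\Delta$ for $j>d$, as claimed in the Introduction.

\begin{proposition}\label{prop:dR}
Let $r\geq 1$. The module $H^0(\Lambda^{<r}_w)$ is projective of rank $\mu_{rD-w}$, the module $H^1(\Lambda^{<r}_w)$ is finite, and
\[ \prod_{w>0}|H^1(\Lambda^{<r}_w)|=\prod_{j=1}^{r-1}\Big(\Delta_j\prod_{\alpha<j}\|j-\alpha\|\Big). \]
\end{proposition}

\begin{proof}
Fix $j\geq 1$ and $w>0$, and put $n=jD-w$. We study the first differential
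\[ d_1\colon H^0(\Lambda^{j-1}_w)\to H^1(\Lambda^j_w) \]
in the spectral sequence of the Hodge filtration. Both modules have rank $\mu_n$, and the source is projective.

Let $\iota$ be contraction with the Euler vector field $\sum w_lx_l\partial_l$. It acts on the de\,Rham complex of the divided power envelope, it lowers the Hodge filtration by one, and $d\iota+\iota d$ is multiplication by the weight. So it induces a map
\[ \iota\colon H^1(\Lambda^j_w)\to H^0(\Lambda^{j-1}_w). \]
The layers have no $H^{-1}$, and therefore $\iota d_1=w$. It follows that $d_1$ is injective, that $\ker\iota$ is the torsion subgroup of $H^1(\Lambda^j_w)$, and that
\[ |\coker d_1|=\|w\|^{\mu_n}\,|\ker\iota|\,/\,|\coker\iota|. \]

By Lemma \ref{lem:koszul}(i), the torsion of $H^1(\Lambda^j_w)$ has the same order as the torsion of $H_0(\cK_{n+D})=\Omega_{f,n+D}/f\Omega_{f,n}$. The group $f\Omega_{f,n}$ is finite, being killed by $D$. Hence
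\[ |\ker\iota|=t_{n+D}\,/\,|f\Omega_{f,n}|. \]

Up to sign and torsion, $\iota$ is dual to the map $H_0(\cK_n)\to H_1(\cK_{n+D})$ which sends a top form $\omega$ to $\iota\omega$. The target is torsion-free, so the two maps have cokernels of the same order. The target is identified with the kernel of $f$ on $\Omega_{f,n}$ by sending a $d$-form $\eta$ with $df\wedge\eta=f\omega'$ to $\omega'$. Since $df\wedge\iota\omega=Df\omega$, our map becomes multiplication by $D$. Its cokernel is thus the kernel of the surjection $f\colon\Omega_{f,n}/D\to f\Omega_{f,n}$. Hence
\[ |\coker\iota|=\|D\|^{\mu_n}\,t_n\,/\,|f\Omega_{f,n}|. \]
Combining the last three formulas gives
\[ |\coker d_1|=\|j-n/D\|^{\mu_n}\,t_{n+D}/t_n. \]
As $w$ runs over the positive integers, $n$ runs over the integers less than $jD$. The product of the ratios $t_{n+D}/t_n$ telescopes to $\Delta_j$.

Finally, $H^1(\Lambda^0_w)=0$. So after the first differential, the spectral sequence for $\Lambda^{<r}_w$ consists of $H^0(\Lambda^{r-1}_w)$ in degree $0$ and of the above cokernels, for $1\leq j<r$, in degree $1$. There is no room for further differentials.
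\end{proof}

Cyclic homology has a filtration with layers $(L\Omega/\mathrm{Fil}^{i+1})[2i]$. Since each $\Lambda^{<r}_w$ has cohomology in only two adjacent degrees, we get
\begin{equation}\label{eq:HC}
\HC_{2i-d}(A\on I)_w\cong H^0(\Lambda^{<i+1}_w).
\end{equation}

\section{Calculation of syntomic cohomology groups}\label{s:syn}

By Proposition \ref{prop:layers} it is enough to prove Theorem \ref{thm:main} after completion at each prime $p\nmid N$. We fix such a prime and write $e=e_p$. In this section all spectra and complexes are $p$-completed.

Let $B$ be a flat $k$-algebra of finite type which is a local complete intersection. By \cite{BMS}, the spectra $T(B)$, $\TC^-(B)=T(B)^{hS^1}$ and $\TP(B)=T(B)^{tS^1}$ have natural complete and exhaustive filtrations. We denote their $r$th layers by
\[ \cN^r(B)[2r],\qquad P^{\geq r}(B)[2r],\qquad P^r(B)[2r]. \]
The complex $P^r(B)$ has a complete decreasing filtration, the Nygaard filtration, with layers $\cN^j(B)$ for $j\geq 0$. Its $r$th step is $P^{\geq r}(B)$. The canonical map and the Frobenius induce maps $\mathrm{can},\varphi\colon P^{\geq r}(B)\to P^r(B)$, of which the first is the inclusion of this step. If $B$ is graded then all of these objects decompose by weight, and $\varphi$ multiplies weights by $p$; see \cite{AMMN, Ma}.

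For $B=k$ we have, by \cite{LM, KN, LW},
\begin{equation}\label{eq:base}
\cN^0(k)=k,\qquad \cN^b(k)=(k/b\mathfrak{d})[-1]\quad\text{for }b\geq 1.
\end{equation}
In particular $\cN^b(k)=0$ for $0<b<e$. The same calculations show that multiplication by the B\"okstedt class $\theta\in\pi_{2p}(T(\bZ);\bZ/p)$ is an equivalence $\cN^b(k)/p\to\cN^{b+p}(k)/p$ for $b\geq 1$.

We write $\cN^j_w$, $P^{\geq r}_w$ and $P^r_w$ for the weight $w$ parts of these complexes for $A\on I$, shifted by $[d]$. Let $Q^r_w$ be the cone of $\mathrm{can}\colon P^{\geq r}_w\to P^r_w$. The map from topological Hochschild homology to Hochschild homology over $k$ induces a map $Q^r_w\to\Lambda^{<r}_w$.

\begin{lemma}\label{lem:nygaard}
Let $w>0$. \\
(i) The fiber of $Q^r_w\to\Lambda^{<r}_w$ has a finite filtration with layers $\Lambda^a_w\otimes^L_k\cN^{j-a}(k)$, for $0\leq a<j<r$. \\
(ii) The complexes $Q^r_w$ and $P^{\geq r}_w$ have cohomology only in degrees $0,1,2$. \\
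(iii) If $p\nmid w$ then $P^r_w=0$. \\
(iv) If $r\geq d+1+w/D$ then $\varphi\colon P^{\geq r}_w\to P^r_{pw}$ is an equivalence.
\end{lemma}

\begin{proof}
The graded object $\cN^*(B)$ is a module over $\cN^*(k)$, and the natural map
\[ \cN^*(B)\otimes_{\cN^*(k)}k\to L\Omega^*_{B/k}[-*] \]
is an equivalence. For polynomial rings this is the K\"unneth formula, and both sides are left Kan extended from polynomial rings. Filtering the module by the degrees of its generators, we get a natural increasing filtration of $\cN^*(B)$ by $\cN^*(k)$-modules with layers $L\Omega^a_{B/k}[-a]\otimes^L_k\cN^{*-a}(k)$. So $\cN^j_w$ has layers $\Lambda^a_w\otimes^L_k\cN^{j-a}(k)$ for $0\leq a\leq j$, the top quotient being $\Lambda^j_w$. This proves (i).

By Lemma \ref{lem:koszul} and Equation \ref{eq:base}, these layers have cohomology in degrees $0,1,2$. This proves (ii) for $Q^r_w$ and for the finite Nygaard quotients of $P^{\geq r}_w$. The maps between these quotients are onto on $H^2$, so the bound passes to the limit.

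For (iii), the argument for Equation \ref{eq:retract} shows that the weight $w$ part of $\TP$ is $p$-adically trivial for every graded ring. This applies to the graded rings from which the filtration is obtained by descent, so $P^r_w=0$.

For (iv) we use two results about a smooth $k$-algebra $B$. By \cite[\S\S 5.7--5.8]{BL}, the prismatic cohomology of $B$ is Nygaard complete. So $P^r(B)$ has a second complete filtration, whose layers are the Hodge--Tate complexes of twist $j\geq r$, and $\varphi$ carries the Nygaard filtration of $P^{\geq r}(B)$ to this one. By \cite[\S\S 2--3]{BM}, the map induced on the $j$th layers is, modulo $p$, the canonical map from $\cN^j(B)/p$ to the colimit of
\[ \cN^j(B)/p\xrightarrow{\theta}\cN^{j+p}(B)/p\xrightarrow{\theta}\cN^{j+2p}(B)/p\to\cdots. \]
These results apply to the rings $A_J$. In each fixed weight they also apply to $A$. To see this, resolve $A$ by the bar construction, whose $n$th term is $S[y_1,\dots,y_n]$ with each $y_s$ of weight $D$. After applying $\cN^j$, the $n$th normalized term lies in weights at least $nD$. So in a fixed weight the realization is a finite colimit, uniformly in $j$, and it commutes with the completions.

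It now suffices to show that $\theta\colon\cN^j_w/p\to\cN^{j+p}_w/p$ is an equivalence for $j\geq r$. Its cone is filtered by the complexes
\[ \Lambda^a_w\otimes^L_k\operatorname{cone}\big(\theta\colon\cN^{j-a}(k)/p\to\cN^{j-a+p}(k)/p\big). \]
The second factor vanishes for $a<j$. The first vanishes for $a\geq j$, by Lemma \ref{lem:koszul}(iii).
\end{proof}

For $r\geq 1$ choose $W\geq rD$, and define $Z^r$ to be the cone of
\[ \varphi-\mathrm{can}\colon\bigoplus_{0<w\leq W}P^{\geq r}_w\to\bigoplus_{0<w\leq W}P^r_w, \]
where components of $\varphi$ landing in weights above $W$ are omitted. The complex $Z^r$ is filtered by subcomplexes $Z^r_{\geq w}$ with layers $Q^r_w$. By Lemmas \ref{lem:koszul}(iii) and \ref{lem:nygaard}(i),
\begin{equation}\label{eq:Qvanish}
Q^r_w=0\quad\text{for }w>(r-\alpha_{\min})D,
\end{equation}
so $Z^r$ does not depend on $W$. We put $Z^r=0$ for $r\leq 0$.

By Propositions \ref{prop:local} and \ref{prop:layers}, the spectrum $K(A,I)$ agrees with $\TC(M/M_{\geq W+1})$ in any given range of degrees if $W$ is large. So there is a convergent spectral sequence in which $H^s(Z^r)$ contributes to $K_{2r-1-d-s}(A,I)$. Its differentials raise $s$ by at least $3$, and hence vanish by Lemma \ref{lem:nygaard}(ii). We obtain
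\begin{equation}\label{eq:K}
\begin{gathered}
K_{2i-d}(A,I)\otimes\bZ_p\cong H^1(Z^{i+1}),\\
0\to H^2(Z^{i+2})\to K_{2i+1-d}(A,I)\otimes\bZ_p\to H^0(Z^{i+1})\to 0.
\end{gathered}
\end{equation}
The same holds for $\TC(M_{\geq w})$ and $Z^r_{\geq w}$. By Equation \ref{eq:HC} it follows that
\[ v_p(R_{r-1})=\sum_{w>0}\rho^r_w,\qquad
\rho^r_w=\length\coker\big(H^0(Z^r_{\geq w})\to H^0(\Lambda^{<r}_w)\big), \]
where lengths are taken over $\bZ_p$. The main theorem is now reduced to the following proposition.

\begin{proposition}\label{prop:syn}
Let $r\geq 1$. \\
(i) The $\bZ_p$-module $H^0(Z^r)$ is free of rank $[F:\bQ]\cdot\#\{\alpha<r\}$. The modules $H^1(Z^r)$ and $H^2(Z^r)$ are finite, and so are the numbers $\rho^r_w$. \\
(ii) We have
\begin{multline*}
\length H^1(Z^r)-\length H^2(Z^r)+\sum_{w>0}\rho^r_w\\
=\sum_{j=1}^{r-1}v_p\Big(\Delta_j\prod_{\alpha<j}\delta\,\|(j-\alpha)(j-\lfloor\alpha\rfloor)\|\Big).
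\end{multline*}
(iii) If $r\leq e+1$, or if $r\geq d+1+(r-e)/p$, then $H^2(Z^r)=0$. \\
(iv) For $(p-1)(r-\alpha_{\max})>c$, the sum $\sum_w\rho^r_w$ is bounded independently of $r$. It is zero if in addition $e>c$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:nygaard}(i), the complex $Z^r$ has a finite filtration with two kinds of layers. The layers $\Lambda^{<r}_w$ have free $H^0$ and finite $H^1$, by Proposition \ref{prop:dR}. The layers $\Lambda^a_w\otimes^L_k\cN^{j-a}(k)$ with $a<j$ have finite cohomology, in degrees $1$ and $2$ only. We call these the torsion layers. Since $\sum_{w>0}\mu_{rD-w}=\#\{\alpha<r\}$, this proves (i).

We next prove (ii). Consider complexes $X$ with cohomology in degrees $0,1,2$ and with $H^1(X)$ and $H^2(X)$ finite, and put $\ell(X)=\length H^1(X)-\length H^2(X)$. For a triangle $X'\to X\to X''$ of such complexes, the long exact sequence gives
\[ \ell(X)=\ell(X')+\ell(X'')-\length\coker\big(H^0(X)\to H^0(X'')\big). \]
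We apply this to each step of the filtration. The last term is zero for a torsion layer, and it is $\rho^r_w$ for the layer $\Lambda^{<r}_w$. Hence
\[ \ell(Z^r)+\sum_{w>0}\rho^r_w=\sum_{w>0}\ell(\Lambda^{<r}_w)+\sum_{0\leq a<j<r}\ \sum_{w>0}\ell\big(\Lambda^a_w\otimes^L_k\cN^{j-a}(k)\big). \]
The first sum on the right is computed in Proposition \ref{prop:dR}. By Lemma \ref{lem:koszul}(ii) and Equation \ref{eq:base},
\[ \ell\big(\Lambda^a_w\otimes^L_k\cN^{j-a}(k)\big)=(\mu_{(a+1)D-w}-\mu_{aD-w})\cdot v_p(\delta\,\|j-a\|). \]
The sum over $w>0$ of the first factor is the number of $\alpha$ with $\lfloor\alpha\rfloor=a$. As $\lfloor\alpha\rfloor<j$ is equivalent to $\alpha<j$, this proves (ii).

For (iii), only torsion layers can have nonzero $H^2$. This requires $a\geq 1$, by Lemma \ref{lem:koszul}(i), and $j-a\geq e$, so that $1\leq a\leq r-1-e$. If $r\leq e+1$ there is no such $a$. Otherwise put $V=(r-e)D$. By Lemma \ref{lem:koszul}(iii), the layers in question have $w\leq V$. So $H^2(Z^r)$ equals $H^2$ of the quotient $Z^r/Z^r_{\geq V+1}$, which is the cone of
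\[ \varphi-\mathrm{can}\colon\bigoplus_{w\leq V}P^{\geq r}_w\to\bigoplus_{w\leq V}P^r_w. \]
If $r\geq d+1+(r-e)/p$, then Lemma \ref{lem:nygaard}(iv) applies to every $w\leq V/p$. Together with Lemma \ref{lem:nygaard}(iii), it shows that the restriction of $\varphi-\mathrm{can}$ to the summands with $w\leq V/p$ is a triangular matrix with equivalences on the diagonal. Hence the cone is $\bigoplus_{V/p<w\leq V}P^{\geq r}_w[1]$. By Lemma \ref{lem:nygaard}(ii) it has no $H^2$.

For (iv), note that $\rho^r_w=0$ unless $w=(r-\alpha)D$ for some $\alpha$ in the spectrum. The complex $Z^r_{\geq w}$ splits according to the prime-to-$p$ part of the weight. The summand which contains weight $w$ has layers $Q^r_{p^sw}$ for $s\geq 0$. Our hypothesis gives
\[ pw\geq p(r-\alpha_{\max})D>(r-\alpha_{\min})D, \]
so this summand is $Q^r_w$ by Equation \ref{eq:Qvanish}. Thus $\rho^r_w$ is at most the total length of $H^1$ of the torsion layers of weight $w$.

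Such a layer is indexed by $a<j<r$. Put $b=r-1-a$, so that $1\leq j-a\leq b$. The complex $\Lambda^a_w$ is dual to $\cK_{(\alpha-b)D}$, which is zero unless $b\leq c$. So only finitely many layers occur, and they are taken from a list which does not depend on $r$. If $e>c$ then $j-a<e$, and all of them vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite generation is part of Proposition \ref{prop:layers}. By Equation \ref{eq:K} and Proposition \ref{prop:syn}(i), the ranks are as claimed, and the $p$-primary torsion of $K_{2i+1-d}(A,I)$ is $H^2(Z^{i+2})$. Part 2 is then Proposition \ref{prop:syn}(ii) with $r=i+1$.

To finish part 1, take $r=i+2$ in Proposition \ref{prop:syn}(iii). If $r\geq 2d+1$ then $r\geq d+1+(r-1)/2$, so the second condition there holds for every $p$. If $e=p\geq d$, then either $r\leq e+1$, or $(p-1)r\geq(p-1)(p+2)\geq pd$, which is again the second condition.

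The last statement of part 3 is Proposition \ref{prop:syn}(iv). For $i+1>\alpha_{\max}+c$ that result applies to all primes, and $e_p>c$ for all but finitely many of them. Since $R_i=1$ for $i<0$, the $R_i$ are bounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
Let $g(s)=\prod_\alpha(s-\alpha)(s-\lfloor\alpha\rfloor)$. By the theorem, for all large $p$ and all large $i$,
\[ v_p|K_{2i-d}(A,I)|-v_p|K_{2i-2-d}(A,I)|=[F:\bQ]\cdot v_p(g(i)). \]
Given $\beta\in\bQ$, take $p$ large and $i\equiv\beta+p$ modulo $p^2$. Then $v_p(g(i))$ is the multiplicity of $\beta$ as a root of $g$. So the orders determine $g$. The non-integral roots of $g$ are the non-integral spectral numbers. After removing these and their integer parts, each integral spectral number remains twice.
\end{proof}

\section{Low-dimensional calculations}\label{s:low}

We end by making the formula explicit for some singularities of dimension at most $2$. The rational double points have the following models over $\bZ$, each of which satisfies $(*)$:
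\begin{gather*}
A_m\colon xy+z^{m+1},\qquad D_{2m}\colon x^2+y^2z+yz^m,\qquad D_{2m+1}\colon x^2+y^2z+xz^m,\\
E_6\colon x^2+y^3+xz^2,\qquad E_7\colon x^2+y^3+yz^3,\qquad E_8\colon x^2+y^3+z^5.
\end{gather*}
Part 1 of the next theorem recovers the results of \cite{AGH, Ri}, and part 2 for $k=\bZ$ recovers that of \cite{AG}.

\begin{theorem}\label{thm:low}
Let $n\geq 1$ and write $K_q=K_q(A,I)$.
\begin{enumerate}
\item For $A=k[x]/(x^m)$, the group $K_{2n+1}$ is free of rank $(m-1)[F:\bQ]$ and $|K_{2n}|=\delta^{(m-1)n}\,\|(mn)!(n!)^{m-2}\|$.
\item For $A=k[x,y]/(xy)$, the group $K_{2n}$ is free of rank $[F:\bQ]$ and $|K_{2n+1}|=\delta^n\|n!\|^2$.
\item For $A=\bZ[x,y]/(x^2+y^3)$, we have $K_{2n}\cong\bZ^2$ and
\[ |K_{2n-1}|=12^n\,n!\,(n-1)!\prod_{j=2}^n(6j-5)(6j-7). \]
\item For a rational double point over $\bZ$ as above, whose root system has Coxeter number $h$ and exponents $m_1,\dots,m_l$, we have $K_{2n+1}\cong\bZ^l$ and
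\[ |K_{2n}|=\Delta_1\cdots\Delta_{n+1}\,(n!)^l\prod_{j=1}^n\prod_{s=1}^l\Big(j-\frac{m_s}{h}\Big). \]
For $E_8$ this is the number given in the Introduction.
\item For the cone over a smooth plane cubic over $\bZ[1/N]$, with $3\mid N$, the group $K_{2n+1}$ is free of rank $8$. For $n\geq 2$ the order of $K_{2n}$ is the prime-to-$N$ part of $((3n)!)^3(n!)^5((n-1)!)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case the spectrum given below shows, by parts 1 and 3 of Theorem \ref{thm:main}, that the torsion term and the regulator are $1$ in the stated range. It remains to evaluate the product in part 2.

For $x^m$ the spectrum consists of the numbers $a/m$ with $0<a<m$, and $\Delta_j=\|m\|^m$ for $j\geq 1$. So the $j$th factor is $\delta^{m-1}\|j^{m-2}(mj)!/(mj-m)!\|$. For $xy$ the spectrum is $\{1\}$ and $\Omega_f\cong k$. So the first factor is $1$, and the $j$th is $\delta\|j-1\|^2$ for $j\geq 2$.

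For the cusp, $D=6$ and the spectrum is $\{5/6,7/6\}$. The module $\Omega_f$ is $\bZ[x,y]/(2x,3y^2)$, shifted by $5$. The monomials $x$, $xy$, $x^2$ contribute $2^3$ to $\Delta_1$, and $y^2$, $y^3$ contribute $3^2$. So the first factor is $72/6=12$. For $j\geq 2$ we have $\Delta_j=2^43^3$, and the $j$th factor is $12\,j(j-1)(6j-5)(6j-7)$.

For a rational double point the spectrum consists of the numbers $1+m_s/h$, and we take $i=n+1$. For $E_8$ the weights are $15$, $10$, $6$, we have $D=30$, and $\Omega_f$ is $\bZ[x,y,z]/(2x,3y^2,5z^4)$, shifted by $31$. The torsion monomials which contribute to $\Delta_1$ are
\[ x,\ xz,\ xy,\ xz^2;\qquad y^2,\ y^2z;\qquad z^4. \]
Hence $\Delta_1=2^4\cdot 3^2\cdot 5=720$. The same count gives $\Delta_j=2^{16}3^{12}5^{10}$ for all $j\geq 2$. The exponents are the integers between $0$ and $30$ which are prime to $30$. M\"obius inversion applied to the identity $\prod_{j=1}^n\prod_{a=0}^{m-1}(j-a/m)=(mn)!/m^{mn}$ gives
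\[ (2^{16}3^{12}5^{10})^n\prod_{j=1}^n\prod_{s=1}^8\Big(j-\frac{m_s}{30}\Big)=\frac{(30n)!\,(5n)!\,(3n)!\,(2n)!}{(15n)!\,(10n)!\,(6n)!\,n!}, \]
and the formula follows.

For the cubic cone the spectrum consists of $1$ and $2$, together with three copies each of $4/3$ and $5/3$. Since $D=3$ is invertible, $f$ acts by zero on $\Omega_f$. So $\Omega_{f,n}=H_1(\cK_{n+D})$ is torsion-free by Lemma \ref{lem:koszul}(i), and all $\Delta_j$ are $1$. With $i=n+1$, the spectral numbers $1$ and $2$ contribute $(n!)^2$ and $((n-1)!)^2$. Each pair $4/3$, $5/3$ contributes $(3n)!\,n!$, up to a power of $3$.
\end{proof}

\end{document}
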